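# A direct proof that $p$-closed transversely affine foliations are algebraically integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Liu recently proved the Ekedahl–Shepherd-Barron–Taylor conjecture for transversely affine foliations of corank one. We give a short proof with no case distinctions. It uses no structure theory of foliations, no Cartier operator, and none of the algebraicity theorems of Chudnovsky, André and Bost. Its one substantial external input is the classical generalized Albanese map. The argument works in any corank.

## 1. Introduction

Varieties are complex and irreducible. Let $\mathcal F$ be a foliation on a normal variety $X$. It is *$p$-closed for almost all primes* if $(X,\mathcal F)$ has a flat model $(\mathscr X,\mathscr F)$ of finite type over the spectrum $S$ of a finitely generated subring of $\mathbb C$ with the following property: for every closed point $s\in S$, of residue characteristic $p$, the fibre $\mathscr F_s$ is a foliation stable under $v\mapsto v^p$.

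A leaf is *algebraic* if it has the same dimension as its Zariski closure. The foliation is *algebraically integrable* if its general leaf is algebraic, or equivalently if it is induced by a dominant rational map. Ekedahl, Shepherd-Barron and Taylor [EST] conjectured that $p$-closedness for almost all primes implies algebraic integrability. Liu proved the following case.

**Theorem A** ([Liu, Theorem A]). *Let $X$ be a normal complex variety, and let $\mathcal F=\ker\omega$, where $\omega\neq0$ and $\eta$ are rational one-forms with*
$$d\omega=\omega\wedge\eta,\qquad d\eta=0. \tag{1}$$
*If $\mathcal F$ is $p$-closed for almost all primes, then it is algebraically integrable.*

This is the theorem reproved here. Theorems B and C of [Liu], on nef anticanonical classes, are independent of it and are not treated.

### Previous work

Over number fields, the Chudnovskys [CC] and André [A1] settled the cases $\omega=dy/y-\theta$ and $\omega=dy-\theta$, where $\theta$ is a closed form not involving $y$. Bost [B] proved the conjecture over number fields for leaves with the Liouville property, in particular for invariant foliations on algebraic groups. See [CL] for a survey. Grabowski [Gra] treated vector fields with separated variables.

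To my knowledge, Liu's is the only previous proof of Theorem A. It first treats closed forms, using the Cartier operator to separate three cases. Each case is settled by quoting a different theorem:

- André's theorem on extensions of isotrivial connections [A2];
- the rank-one Grothendieck–Katz theorem over finitely generated fields [A2];
- Druel's version of Bost's theorem for complex abelian varieties [Dr].

It then applies the structure theorem for transversely affine foliations [CP, CLP], and handles Riccati foliations by a separate argument.

### What is new

We remove all four quoted theorems and the case analysis. They are replaced by one principle: *a closed form that vanishes on a Zariski dense leaf of a $p$-closed foliation is zero* (Lemma 5). Theorem A follows by applying this principle twice, to $dy/y+\eta$ and then to $\omega/y$.

The arithmetic behind the principle is Proposition 4, a variant of Bost's theorem for commutative groups. We prove it from scratch by estimating one determinant. The proof needs no Siegel lemma, Arakelov theory, growth estimates for entire functions, or specialization to number fields.

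The same argument gives a stronger result. We say that a form *vanishes on* a submanifold or subvariety if its pull-back to the smooth locus is zero.

**Theorem A′.** *Let $\mathcal F$ be a foliation of any rank on a normal complex variety $X$, $p$-closed for almost all primes. Let $\omega\ne0$ and $\eta$ satisfy (1), and suppose only that $\mathcal F\subset\ker\omega$. Then there is a dense smooth open set $U$, on which $\mathcal F$ and $\omega$ are regular and $\omega$ has no zeros, such that $\omega$ vanishes on the Zariski closure in $U$ of every leaf of $\mathcal F|_U$.*

If $\mathcal F=\ker\omega$, these closures are tangent to $\mathcal F$, so their dimension is $\operatorname{rank}\mathcal F$. This is Theorem A. In the same way, the conjecture follows for every foliation that is generically an intersection of transversely affine foliations of corank one. This includes all foliations defined by closed rational one-forms, in any corank.

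Several ingredients are borrowed. Adding integral curves in a commutative group, and bounding denominators by means of $p$-curvature, go back to the Chudnovskys and André. The determinant is in the spirit of Laurent's interpolation determinants [La] and Bost's method of slopes. Iterating a duplication formula is a classical device of Poincaré. Lemma 2 expresses the known fact that Bott's partial connection along a $p$-closed foliation has zero $p$-curvature.

## 2. Null vector fields

Call a regular vector field $\partial$ on an affine variety $U$ *null* if there is a finitely generated subring $A\subset\mathcal O(U)$, generating $\mathcal O(U)$ as a $\mathbb C$-algebra, such that
$$\partial A\subset A,\qquad \partial^pA\subset pA\quad\text{for every prime }p.$$
We call $A$ a *model* for $\partial$. The second condition is empty when $p$ is invertible in $A$.

By Leibniz's rule, $\partial^p$ is a derivation modulo $p$. So the second condition need only be checked on generators, and it passes from a unit to its inverse. This gives two stability properties.

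**(N1)** Adjoining finitely many complex constants to a model gives a model. In this way we can make a model contain any given finite subset of $\mathcal O(U)$ and be stable under any given vector field. Finitely many null fields have a common model, because their models become equal after adjoining suitable constants.

**(N2)** A null field remains null on a principal open subset (use $A[1/g]$ with $g\in A$) and on an invariant closed subvariety (use the image of $A$). It also remains null on a product $U\times U'$ of affine varieties, acting on the first factor (adjoin generators of $\mathcal O(U')$).

**Lemma 1.** *If $\mathcal F$ is $p$-closed for almost all primes, then on some dense smooth affine open set it is a subbundle of the tangent bundle spanned by null fields.*

*Proof.* Choose a small nonempty affine open set $\operatorname{Spec}A\subset\mathscr X$. We may assume that it is smooth over $S$ and over $\mathbb Z$, and that $\mathscr F$ has a basis $\partial_1,\dots,\partial_k$ on it with $\partial_ix_j=\delta_{ij}$ for some $x_1,\dots,x_k\in A$.

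On a closed fibre of characteristic $p$, the derivation $\partial_i^p$ is a combination of the $\partial_j$. It kills every $x_j$, so it is zero. Every closed point of $\operatorname{Spec}A$ lies in a closed fibre, so $\partial_i^pA$ lies in every maximal ideal containing $p$. Since $A/pA$ is a reduced Jacobson ring, $\partial_i^pA\subset pA$.

By flatness, $A$ embeds in the coordinate ring of the corresponding open subset of $X$. Thus $A$ is a model for each $\partial_i$. ∎

Write $\mathcal L_\partial$ for the Lie derivative, and $y$ for the coordinate on $\mathbb G_m$.

**Lemma 2.** *Let $\partial$ be null on a smooth affine variety $U$. Let $\omega$ be a regular one-form without zeros such that $\mathcal L_\partial\omega=b\omega$. Then $\tilde\partial=\partial+by\,\partial/\partial y$ is null on $U\times\mathbb G_m$.*

*Proof.* Write $\omega=\sum g_i\,dh_i$, and choose a vector field $\xi$ with $\omega(\xi)=1$. Take a model $A$ for $\partial$ that contains $b,g_i,h_i$ and is stable under $\xi$.

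Put $b_0=1$ and $b_{m+1}=\partial b_m+bb_m$. Then $\mathcal L_\partial^m\omega=b_m\omega$ and $\tilde\partial^my=b_my$. By Leibniz's rule,
$$b_p=(\mathcal L_\partial^p\omega)(\xi)=\sum_i\sum_{j=0}^p\binom pj\,\partial^jg_i\cdot\xi(\partial^{p-j}h_i)\in pA.$$
Hence $A[y,1/y]$ is a model for $\tilde\partial$. ∎

## 3. Proof of the theorems

The next lemma is the classical generalized Albanese construction; see [FW]. It involves no foliations and no arithmetic. We recall how it follows from standard facts.

**Lemma 3.** *Every closed regular one-form on a smooth affine variety $Y$ can be written $f^*\tau$, where $f:Y\to G$ is a morphism to a commutative algebraic group and $\tau$ is a translation-invariant one-form on $G$.*

*Proof.* Taking products of groups shows that the forms $f^*\tau$ make up a vector space $W$ of closed forms. It contains the exact forms (take $G=\mathbb G_a$). By the algebraic de Rham theorem [Gro], it suffices to show that $W$ maps onto $H^1(Y,\mathbb C)$.

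Let $\bar Y$ be a smooth projective compactification with simple normal crossing boundary. The space $H^1(Y,\mathbb C)$ is spanned by the classes of global logarithmic one-forms and the image of $H^1(\bar Y,\mathbb C)$ [De, §3.2]. Logarithmic one-forms are pull-backs of invariant forms under the quasi-Albanese morphism [S, F], so they lie in $W$.

Let $E$ be the universal vector extension of $\operatorname{Alb}\bar Y$. Every class in $H^1(E,\mathbb C)=H^1(\bar Y,\mathbb C)$ is represented by an invariant form on $E$ [MM, Chapter I]. The Albanese map of $\bar Y$ lifts to $E$ over $Y$, because vector-group torsors over affine varieties are trivial. So these classes also come from $W$. ∎

We identify all tangent spaces of $G$ with $\operatorname{Lie}G$ by translation. The following proposition is proved in Section 4.

**Proposition 4.** *Let $f:Y\to G$ be a morphism from a smooth affine variety to a commutative algebraic group, and let $\mathcal D$ be a set of null fields on $Y$. Then*
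$$\mathfrak h=\operatorname{span}_{\mathbb C}\{df_x(\partial):x\in Y,\ \partial\in\mathcal D\}$$
*is the Lie algebra of an algebraic subgroup $H\subset G$.*

**Lemma 5.** *Let $Y$ be a smooth affine variety, and let $\Lambda\subset Y$ be a Zariski dense, connected, locally closed complex submanifold. Suppose that a set $\mathcal D$ of null fields on $Y$ spans $T_x\Lambda$ at every $x\in\Lambda$. Then every closed regular one-form $\theta$ on $Y$ that vanishes on $\Lambda$ is zero.*

*Proof.* Write $\theta=f^*\tau$ by Lemma 3, and take $\mathfrak h$ and $H$ from Proposition 4. For $\partial\in\mathcal D$, the function $\theta(\partial)$ vanishes on $\Lambda$, hence on $Y$. Therefore $\tau(\mathfrak h)=0$.

The composite $Y\to G\to G/H$ has zero differential along $\Lambda$. So it is constant on $\Lambda$, hence on $Y$. Thus $df$ takes its values in $\mathfrak h$, and $\theta=0$. ∎

**Proof of Theorem A′.** By Lemma 1 and (N2), there is a dense smooth affine open set $U$ on which $\mathcal F$ is a subbundle spanned by null fields $\partial_i$, the forms $\omega,\eta$ are regular, and $\omega$ has no zeros.

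Since $\omega(\partial_i)=0$, Cartan's formula and (1) give $\mathcal L_{\partial_i}\omega=-\eta(\partial_i)\,\omega$. By Lemma 2, the fields
$$\tilde\partial_i=\partial_i-\eta(\partial_i)\,y\,\frac{\partial}{\partial y}$$
are null on $U\times\mathbb G_m$. They are annihilated by the forms
$$\theta_1=\frac{dy}{y}+\eta,\qquad\theta_2=\frac{\omega}{y},$$
which satisfy
$$d\theta_1=0,\qquad d\theta_2=\theta_2\wedge\theta_1.$$

Take a small connected open piece of a leaf of $\mathcal F|_U$, near which $\eta=d\varphi$ with $\varphi$ holomorphic. Let $\Lambda\subset U\times\mathbb G_m$ be the graph of $y=e^{-\varphi}$ over this piece. The $\tilde\partial_i$ span the tangent spaces of $\Lambda$. So the Zariski closure $Y$ of $\Lambda$, which is irreducible, is invariant under them.

Replace $Y$ by a nonempty smooth principal open subset, and $\Lambda$ by a connected open piece lying in it. By the identity theorem, $\Lambda$ is still Zariski dense in $Y$. By (N2), the $\tilde\partial_i$ are null on $Y$.

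Lemma 5 gives $\theta_1|_Y=0$. Then $\theta_2|_Y$ is closed, so Lemma 5 gives $\theta_2|_Y=0$. Thus $\omega$ pulls back to zero on $Y$. The projection from $Y$ to the Zariski closure of the leaf is dominant, hence generically submersive. So $\omega$ vanishes on that closure. ∎

## 4. Proof of Proposition 4

Multiplication by $n$ on $G$ will multiply a nonzero determinant of Taylor coefficients by $n^M$, where $M$ is large. For null fields, such a determinant can grow only by a factor of about $C^{2M}$, with $C$ independent of $n$. The next two lemmas provide this bound.

### Two estimates

The first lemma extends the fact that a nonzero algebraic integer has a conjugate of absolute value at least one.

**Lemma 6.** *Let $R\subset\mathbb C$ be a finitely generated $\mathbb Q$-algebra. There are a subring $R_0$ with $\mathbb QR_0=R$ and a submultiplicative norm on the $\mathbb Q$-vector space $R$, with $\|1\|=1$, such that $\|b\|\ge1$ for every nonzero $b\in R_0$.*

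*Proof.* By Noether normalization, $R$ is integral over a polynomial ring $\mathbb Q[s]=\mathbb Q[s_1,\dots,s_e]$. Let $R_0$ consist of the elements integral over $\mathbb Z[s]$, so that $\mathbb QR_0=R$. Put
$$\|b\|=\sup_\sigma|\sigma(b)|,$$
where $\sigma$ runs over the ring homomorphisms $R\to\mathbb C$ with all $|\sigma(s_i)|=1$. This is finite by integrality, and it is a submultiplicative seminorm.

Let $0\neq b\in R_0$. Its monic minimal polynomial $P(s,w)$ over $\mathbb Q(s)$ lies in $\mathbb Z[s][w]$, and $P(s,0)\ne0$. By Cauchy's inequality, $|P(\zeta,0)|\ge1$ for some $\zeta$ with all $|\zeta_i|=1$. So $P(\zeta,w)$ has a root $w_0$ with $|w_0|\ge1$. The homomorphism $\mathbb Q[s][b]\to\mathbb C$ sending $(s,b)$ to $(\zeta,w_0)$ extends to the integral extension $R$. Hence $\|b\|\ge1$. ∎

Now let $\partial_1,\dots,\partial_r$ be commuting null fields on an affine variety $Z$. Fix a common model $A$, a finite list of ring generators $a_j$ of $A$, and a point $z\in Z$. Apply Lemma 6 to the $\mathbb Q$-algebra $R$ generated by the numbers $a_j(z)$. For $a\in A$ and $\alpha\in\mathbb N^r$, put
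$$T_\alpha a=\frac{(\partial^\alpha a)(z)}{\alpha!}\in R.$$

The *length* of an integer polynomial is the sum of the absolute values of its coefficients. For a positive integer $D$, say that $a\in A$ has *size at most $D$* if it is an integer polynomial in the $a_j$ of degree at most $D$ and length at most $2^D$. Every element has finite size, and size is subadditive under multiplication.

**Lemma 7.** *There is a constant $C>1$ with the following property. For all $D$ and $\alpha$ there is a positive integer $q\le C^{D+|\alpha|}$ such that every $a\in A$ of size at most $D$ satisfies*
$$\|T_\alpha a\|\le C^{D+|\alpha|},\qquad q\,T_\alpha a\in R_0.$$

*Proof.* Put $m=|\alpha|$. Express each $\partial_ia_j$ as an integer polynomial in the generators. Let the integer $c\ge1$ bound the degrees and lengths of these polynomials.

Applying $\partial_i$ to a polynomial of degree at most $\delta$ raises its degree by at most $c$ and multiplies its length by at most $c\delta$. So $\partial^\alpha a$ is an integer polynomial in the generators, of degree at most $D+cm$ and length at most
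$$2^D\prod_{j=0}^{m-1}c(D+cj)\le 2^Dc^{2m}\,m!\binom{D+m}{m}\le m!\,(2c)^{2(D+m)}.$$
Since $m!/\alpha!\le r^m$, the bound on $\|T_\alpha a\|$ follows.

For the denominators, put $\nu_p=\sum_i\lfloor\alpha_i/p\rfloor$. As the fields are null, $\partial^\alpha a$ is divisible in $A$ by each $p^{\nu_p}$, and hence by their product. By Legendre's formula, the integer $d_\alpha=\alpha!/\prod_pp^{\nu_p}$ satisfies
$$\log d_\alpha=\sum_p\sum_i\sum_{k\ge2}\Big\lfloor\frac{\alpha_i}{p^k}\Big\rfloor\log p\le m\sum_p\frac{\log p}{p(p-1)},$$
and the last series converges.

Choose an integer $N\ge1$ with all $Na_j(z)\in R_0$, and put $b=N^{D+cm}d_\alpha T_\alpha a$. The divisibility above gives $N^kb\in R_0$ for some $k$. The degree bound gives $\alpha!\,b\in R_0$. Now $\gcd(N^k,\alpha!)$ divides $N^m$, since each prime occurs in $\alpha!$ with exponent at most $m$. By Bézout's identity, $N^mb\in R_0$. So we may take $q=N^{D+(c+1)m}d_\alpha$, enlarging $C$ if necessary. ∎

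### The determinant argument

We now prove Proposition 4. We may assume that $r=\dim\mathfrak h\ge1$. The Zariski closure $H$ of $\exp\mathfrak h$ is a connected algebraic subgroup with $\mathfrak h\subset\operatorname{Lie}H$. Suppose, for a contradiction, that $\dim H>r$.

**Step 1: parametrizing $\exp\mathfrak h$.** Choose a basis $df_{x_1}(\partial_1),\dots,df_{x_r}(\partial_r)$ of $\mathfrak h$, with $x_j\in Y$ and $\partial_j\in\mathcal D$. Put $Z=Y^r$ and $z=(x_1,\dots,x_r)$, and define
$$F:Z\to G,\qquad F(y_1,\dots,y_r)=\sum_j\big(f(y_j)-f(x_j)\big).$$

Let $\partial_j$ act on the $j$-th factor of $Z$. These are commuting null fields. Let $\gamma:(\mathbb C^r,0)\to(Z,z)$ be their joint flow, so that the coefficient of $t^\alpha$ in $a\circ\gamma$ is $(\partial^\alpha a)(z)/\alpha!$.

The first partial derivatives of $F\circ\gamma$ take values in $\mathfrak h$, and at $t=0$ they form a basis of $\mathfrak h$. Hence $F\circ\gamma=\exp\circ\,\ell$ for a biholomorphism of germs $\ell:(\mathbb C^r,0)\to(\mathfrak h,0)$. By the identity theorem, the germ $F\circ\gamma$ has Zariski dense image in $H$. Moreover, for every integer $n\geq1$,
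$$(nF)\circ\gamma=F\circ\gamma\circ\psi_n,\qquad \psi_n(t)=\ell^{-1}(n\ell(t))=nt+O(|t|^2). \tag{2}$$

**Step 2: one model for all powers of two.** Let $u=(u_1,\dots,u_k)$ generate the coordinate ring of an affine neighbourhood $V$ of $0\in G$. Number the $u_i$ so that $u_1,\dots,u_{r+1}$ are algebraically independent on $H$. Replace $Z$ by a principal open neighbourhood of $z$ contained in $F^{-1}(V)$.

Near $0\in G$, duplication is given by
$$u_i(2g)=\frac{P_i(u(g))}{Q(u(g))},\qquad Q(u(0))=1,$$
with complex polynomials $P_i$ and $Q$. Choose a common model $A$ for the $\partial_j$ containing the coefficients of these polynomials and the functions $u_i\circ F$. Include the $u_i\circ F$ among its generators, and let $C$ be the constant of Lemma 7.

The fractions $a/h$ with $a,h\in A$ and $h(z)=1$ form a ring, in which every element with value $1$ at $z$ is invertible. Since $nF(z)=0$, the duplication formula shows by induction that this ring contains all the $u_i\circ nF$ whenever $n$ is a power of $2$.

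Fix a power of two $n>C^2$, and write
$$u_i\circ nF=g_i/h,\qquad g_i,h\in A,\quad h(z)=1.$$
Let the positive integer $\kappa$ bound the sizes of $h$ and the $g_i$.

**Step 3: the determinant.** For $D\ge1$, let $\mu_1,\dots,\mu_L$ be the monomials of degree at most $D$ in $u_1,\dots,u_{r+1}$, so that $L=\binom{D+r+1}{r+1}$. Put
$$\phi_i=\mu_i\circ F,\qquad \phi_i'=h^D\cdot(\mu_i\circ nF).$$
These are elements of $A$, of sizes at most $D$ and $\kappa D$ respectively.

By Step 1, the power series $\phi_i\circ\gamma$ are linearly independent over $\mathbb C$. So there are distinct $\alpha_1,\dots,\alpha_L\in\mathbb N^r$ with
$$\Delta=\det(T_{\alpha_j}\phi_i)\ne0.$$
Choose them so that $M=\sum_j|\alpha_j|$ is minimal.

By (2), we have $\phi_i'\circ\gamma=(h\circ\gamma)^D\cdot(\phi_i\circ\gamma\circ\psi_n)$. Since $h(z)=1$, it follows that
$$T_\alpha\phi_i'=n^{|\alpha|}\,T_\alpha\phi_i+\sum_{|\beta|<|\alpha|}\lambda_{\alpha\beta}\,T_\beta\phi_i,$$
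with complex numbers $\lambda_{\alpha\beta}$ independent of $i$. Expand $\det(T_{\alpha_j}\phi_i')$ by multilinearity in the columns. Every term involving a lower-order column vanishes, by the minimality of $M$. Hence
$$\det(T_{\alpha_j}\phi_i')=n^M\Delta. \tag{3}$$

**Step 4: the contradiction.** Clear the denominators of $\Delta$ column by column using Lemma 7, and apply Lemma 6. This gives
$$\|\Delta\|\ge C^{-(DL+M)}.$$
Bounding the entries on the left of (3) by Lemma 7 gives
$$n^M\|\Delta\|\le L!\,C^{\kappa DL+M}.$$
Together these yield
$$n\le C^2\,\big(L\,C^{(\kappa+1)D}\big)^{L/M}. \tag{4}$$

Put $\rho=\lfloor(L/2)^{1/r}\rfloor$. At most $\rho^r\le L/2$ multi-indices satisfy $|\alpha|<\rho$, so $M\ge\rho L/2$. As $D\to\infty$, the number $L$ has order $D^{r+1}$, so $L/M=O(D^{-1-1/r})$. The numbers $C$, $n$ and $\kappa$ do not depend on $D$. The right side of (4) therefore tends to $C^2$, contradicting $n>C^2$.

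Thus $\dim H=r$ and $\mathfrak h=\operatorname{Lie}H$. This proves Proposition 4, and with it Theorems A′ and A. ∎
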